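# Learning Joint Effects from Partial Interventions under Arbitrary Hidden Confounding: A Complete Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Saengkyongam and Silva (2020) showed that observational data and single-variable interventions identify the joint effect of $K$ treatments when every equation has additive Gaussian noise. We determine exactly when such a result holds in acyclic models whose treatments have arbitrary types and arbitrary equations. Every class of outcome models in which the mechanism may vary freely with the treatment level falls into one of three types. For the first type, any regime identifies the joint effect. For the second, a design identifies it if and only if each treatment is intervened on at least once. For the third, only the joint intervention itself does. The classification holds both for means and for whole distributions. The second type includes additive noise of any law, monotone non-additive noise and mixed Poisson counts. Among smooth links for the mean, it includes only the linear and exponential ones. We also prove that Gaussian threshold models for discrete variables are identified at almost every parameter.

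## 1 MOTIVATION & CONTRIBUTION

The number of treatment combinations grows exponentially with the number of treatments, so most combinations are never tested. Observational data cannot replace the missing experiments when hidden variables affect both the treatments and the outcome. One would therefore like to predict joint interventions from experiments that manipulate one treatment at a time.

Saengkyongam and Silva (2020) proved that this is possible if all variables are continuous, all equations have additive noise, and the noise is jointly Gaussian. They also showed that it is impossible without restrictions, and they left non-Gaussian noise and discrete variables open. We locate the boundary between their two results.

**Example 1.** Each of $K$ genes is on or off, and each can be switched separately in the laboratory. The genes regulate one another in a known order, and an unmeasured cell state affects all of them. If the outcome is a growth rate with additive noise, the $K$ single-gene experiments determine the effect of all $2^K$ combinations. If the outcome is survival and follows a logistic model in the cell state, even the experiments on all proper subsets of genes can fail to do so.

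**Contribution:** Theorem 1 gives a necessary and sufficient condition for identification, for every outcome class and every family of intervention targets. Its conclusions are as follows.

| Type | A design identifies the joint effect | Examples |
|---|---|---|
| I | always | no confounding |
| II | iff every treatment is intervened on in some regime | additive noise, monotone noise, mixed Poisson counts, linear or exponential mean |
| III | iff one regime intervenes on all treatments | logistic or probit mean, and every other smooth link for the mean |

The theorem of Saengkyongam and Silva is a special case of the sufficiency statement in the middle row. It remains true without Gaussianity, without any form for the treatment equations, without continuous treatments and without observational data. Additivity of the outcome is replaced by a condition that is also necessary.

## 2 BACKGROUND & RELATED WORK

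### 2.1 BACKGROUND

**Structural Causal Models:** A structural causal model (SCM) expresses each observed variable as a function of other observed variables and of exogenous noise (Pearl, 2009). Shared or dependent noise represents hidden confounding. All our spaces are standard Borel and all functions are measurable, so regular conditional laws exist. We write $[K]=\{1,\dots,K\}$, $x_{<k}=(x_1,\dots,x_{k-1})$ and $x_{\le k}=(x_1,\dots,x_k)$.

**Perfect Intervention:** The intervention $do(X_S=x_S)$ overwrites the equations indexed by $S$ with constants. The other equations and the noise law do not change. In a randomized intervention, the constants are drawn independently of the noise.

### 2.2 RELATED WORK

**Combining Experiments:** Lee et al. (2019) and Jung et al. (2023) identify effects from several experiments under graphical conditions, which fail when all variables are confounded. Jeunen et al. (2022) and Elahi et al. (2024) keep additive Gaussian noise and recover other effects from data that include joint interventions. Kekić et al. (2025) allow discrete variables and general noise, but assume that the outcome is a sum of per-treatment terms with independent confounders. Roquero Gimenez and Rothenhäusler (2022) combine experiments through constraints on an additive residual. They give identifiability conditions for linear and nonlinear responses, together with a boosting estimator. To our knowledge, the outcome classes that permit identification have not been characterized before.

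**Structural Nested Models:** Our sufficiency proof removes the treatments one at a time, starting from the last. This idea comes from the structural nested models of Robins (1994), which Shahn et al. (2022) combined with parallel-trends assumptions. Our additive and multiplicative cases are close to that literature. The general proof runs the recursion on relations between noise laws, so it needs no residual to subtract.

**Restrictions on the Outcome:** Our condition says that three entries of a two-by-two table determine the fourth. This is the identifying property of difference-in-differences, which Athey and Imbens (2006) established for monotone noise. For deterministic mechanisms and point masses, it is the Reidemeister condition of measurement theory (Krantz et al., 1971). The special role of linear and exponential links is familiar from omitted-covariate bias (Gail et al., 1984). With instrumental variables, Chesher (2010) showed that discrete outcomes generally prevent point identification, and Han and Vytlacil (2017) obtained it in bivariate threshold models with a parametric copula.

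## 3 PROBLEM SETTING

Let $K\ge2$. Treatment $X_k$ takes values in a space $\mathcal X_k$ carrying a probability law $\lambda_k$ that is not a point mass. Put $\lambda=\bigotimes_k\lambda_k$. We consider SCMs

$$
X_k=f_k(X_{<k},V)\quad(k\in[K]),\qquad Y=f_Y(X,U,V,W).
$$

The hidden variables $U$ and $V$ may be dependent, and $W$ is uniform on $[0,1]$ and independent of them. The functions $f_k$ and the law of $V$ are unrestricted.

In *regime* $S\subseteq[K]$, the treatments $X_S$ are drawn from $\bigotimes_{k\in S}\lambda_k$, independently of $(U,V,W)$. Thus $S=\emptyset$ is the observational regime. A *design* is a nonempty family $\mathcal S$ of regimes. The *data* are the joint laws of $(X,Y)$ in these regimes.

An *outcome class* consists of a nonempty convex set $\mathcal P$ of laws for $U$ and a nonempty set $\mathcal K$ of mechanisms. We treat two versions together.

- In a **distribution class**, each $\kappa\in\mathcal K$ is a Markov kernel, assigning a law $\kappa(u)$ for $Y$ to each $u$.
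- In a **mean class**, each $\kappa\in\mathcal K$ is a real function of $u$ that is integrable under every law in $\mathcal P$.

We write $\nu\kappa=\int\kappa(u)\,\nu(du)$, which is a law in the first version and a number in the second. Given a class and a design, an SCM is *admissible* if the following hold.

- **(A1) Outcome mechanism.** For each $x$ there is $\kappa_x\in\mathcal K$ such that $f_Y(x,u,v,W)$ has law, respectively mean, $\kappa_x(u)$ for all $u,v$. For a mean class, we also require $\mathbb E|Y|<\infty$ under each $do(x)$, and $\mathbb E[|Y|\mid X]<\infty$ almost surely in each regime of the design.
- **(A2) Noise.** In each regime of the design, and for $j=0,\dots,K$, the conditional law of $U$ given $X_{\le j}$ lies in $\mathcal P$ almost surely.
- **(A3) Overlap.** In each regime of the design, the law of $X$ has the same null sets as $\lambda$.

The query is

$$
Q(x)=\mathrm{Law}(U)\,\kappa_x .
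$$

It is the law of $Y$ under $do(X=x)$ for a distribution class, and $\mathbb E[Y\mid do(X=x)]$ for a mean class. A design *identifies the joint effect* if any two admissible SCMs with the same data have the same $Q(x)$ for $\lambda$-almost every $x$.

For $\kappa,\kappa'\in\mathcal K$, define the *matching set*

$$
R(\kappa,\kappa')=\{(\nu,\nu')\in\mathcal P^2:\ \nu\kappa=\nu'\kappa'\}.
$$

**Definition 1.** An outcome class is of

- **type I** if all nonempty matching sets are equal;
- **type II** if it is not of type I, but any two matching sets are equal or disjoint;
- **type III** if two distinct matching sets intersect.

To interpret this, consider two populations with unknown noise laws $\mu,\nu$, and two unknown mechanisms $\kappa_0,\kappa_1$. A class is of type I or II exactly when $\mu\kappa_0$, $\mu\kappa_1$ and $\nu\kappa_0$ always determine $\nu\kappa_1$. It is of type I exactly when $\mu\kappa_1$ and $\nu\kappa_0$ already suffice, as happens when $\mathcal P$ contains a single law. The type depends on neither the treatments nor the design.

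## 4 UNIDENTIFIABILITY UNDER INSUFFICIENT DESIGNS

We begin with the negative results.

**Proposition 1.** *A design $\mathcal S$ does not identify the joint effect in either of the following cases.*

*(a) The class is not of type I, and some $k\in[K]$ belongs to no $S\in\mathcal S$.*

*(b) The class is of type III, and $[K]\notin\mathcal S$.*

*Proof.* In both cases there are matching sets $R_i=R(\kappa_i,\kappa_i')$, $i=0,1$, and pairs

$$
(\mu,\mu')\in R_1,\qquad(\nu,\nu')\in R_0\setminus R_1 .
$$

In case (b), we can choose them so that also $(\mu,\mu')\in R_0$. Choose $A_j\subset\mathcal X_j$ with $0<\lambda_j(A_j)<1$, and set

$$
\text{(a)}\quad A=\{x:x_k\in A_k\},\ B=A^c;\qquad\qquad
\text{(b)}\quad A=\prod_jA_j,\ B=\prod_jA_j^c .
$$

We build two SCMs $\mathcal M$ and $\mathcal M'$. In both, $V\sim\lambda$ and $X_j=V_j$. Their mechanisms at $x$, and the conditional laws $\alpha_v,\alpha'_v$ of their noise variables $U,U'$ given $V=v$, are

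$$
(\kappa_x,\kappa_x')=\begin{cases}(\kappa_1,\kappa_1')&x\in A,\\(\kappa_0,\kappa_0')&x\notin A,\end{cases}
\qquad
(\alpha_v,\alpha_v')=\begin{cases}(\nu,\nu')&v\in B,\\(\mu,\mu')&v\notin B.\end{cases}
$$

For a distribution class, $Y$ is drawn from $\kappa_X(U)$ in $\mathcal M$ and from $\kappa'_X(U')$ in $\mathcal M'$. For a mean class, take $U$ and $U'$ conditionally independent given $V$, and define

$$
\begin{aligned}
\mathcal M:&\quad Y=\kappa_X(U)+\kappa'_X(U')-\alpha'_V\kappa'_X,\\
\mathcal M':&\quad Y=\kappa_X(U)+\kappa'_X(U')-\alpha_V\kappa_X .
\end{aligned}
$$

Here $\mathcal M$ generates $U'$ from $(V,W)$, and $\mathcal M'$ generates $U$ from $(V,W)$. In both versions (A1) holds. Convexity of $\mathcal P$ gives (A2), and (A3) holds because $X\sim\lambda$ in every regime.

In either version, the two SCMs give the same law of $(X,Y)$ in any regime in which

$$
\alpha_V\kappa_X=\alpha'_V\kappa'_X\quad\text{almost surely}. \tag{1}
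$$

In case (a), $X_k=V_k$ in every regime of the design. So either $X\in A$ and $V\notin B$, or $X\notin A$ and $V\in B$. Equation (1) holds on both events.

In case (b), equality in (1) fails only when $X\in A$ and $V\in B$. Each regime of the design leaves some $X_j$ equal to $V_j$, so this event cannot occur.

The data therefore coincide. But $\lambda(A)>0$, and for every $x\in A$,

$$
Q(x)-Q'(x)=\lambda(B)\,(\nu\kappa_1-\nu'\kappa_1')\ne0 .\qquad\blacksquare
$$

These counterexamples use independent treatments with no edges among them, and the treatments may be Gaussian. Knowing the treatment equations would therefore not help.

## 5 PROPOSED APPROACH

### 5.1 MAIN ASSUMPTIONS

Assumption (A1) places no restriction on how $\kappa_x$ depends on $x$, so interactions of every order are allowed. Assumption (A2) is vacuous when $\mathcal P$ contains all laws. We also use overlap and a known causal order, although not the graph. Neither can simply be dropped.

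**Overlap:** Let $K=3$, $X_k=V$ for a standard normal $V$, and $Y=f(X)+U$. Regimes with at most one target only reach points with two equal coordinates, so $f$ is unconstrained elsewhere. For this reason, the covariance of the treatment noise in Saengkyongam and Silva (2020) must be read as nonsingular. Their proof also inverts it.

**Causal order:** Let $V_1,V_2,V_3$ be independent uniform signs, and let $Y$ be Bernoulli with parameter $\frac12+f(X)+U$. This linear class is of type II by Theorem 2(b) below. Consider two SCMs with opposite orders.

| First SCM | Second SCM |
|---|---|
| $X_1=V_1$ | $X_2=V_1$ |
| $X_2=V_2$ if $X_1=V_1$, otherwise $X_2=X_1V_3$ | $X_1=X_2V_2$ |
| $U=-V_3/5$ | $U=V_2/10$ |
| $f(x)=x_1x_2/10$ | $f(x)=0$ |

In the regimes $\emptyset,\{1\},\{2\}$, the vector $X$ is uniform in both SCMs. In these three regimes, $10\,\mathbb E[U\mid X=x]$ equals $0,\,-x_1x_2,\,0$ in the first SCM and $x_1x_2,\,0,\,x_1x_2$ in the second. The data thus agree, while the joint effects are $\frac12+x_1x_2/10$ and $\frac12$.

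### 5.2 MODEL IDENTIFICATION

Our main result is that Proposition 1 lists all the obstructions.

**Theorem 1 (Classification of identifying designs).** *For any distribution class or mean class, and any design $\mathcal S$:*

1. *If the class is of type I, then $\mathcal S$ identifies the joint effect.*
2. *If it is of type II, then $\mathcal S$ identifies the joint effect if and only if $\bigcup_{S\in\mathcal S}S=[K]$.*
3. *If it is of type III, then $\mathcal S$ identifies the joint effect if and only if $[K]\in\mathcal S$.*

In particular, either the $K$ single-variable regimes suffice for a class, or all $2^K-1$ regimes other than $[K]$ together do not.

*Proof.* Necessity is Proposition 1. In regime $[K]$, the vector $X$ is independent of the noise, so the conditional law or mean of $Y$ given $X=x$ is $Q(x)$. This proves part 3.

For the remaining claims, fix two admissible SCMs with the same data, and mark the second by primes. Put $R_x=R(\kappa_x,\kappa_x')$. We must show that $(\mathrm{Law}(U),\mathrm{Law}(U'))\in R_x$ for almost every $x$.

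**Matching sets are closed under mixing.** Suppose that a pair in $\mathcal P^2$ has the form $\int(\mu_z,\mu_z')\,\pi(dz)$, where $(\mu_z,\mu_z')\in R(\kappa,\kappa')$ for $\pi$-almost every $z$. Integrating $\mu_z\kappa=\mu_z'\kappa'$ shows that the pair belongs to $R(\kappa,\kappa')$. For a mean class, Fubini's theorem applies because $\kappa$ and $\kappa'$ are integrable under every law in $\mathcal P$.

**What one regime provides.** Fix $S\in\mathcal S$. Let $m_j(x_{\le j})$ be the pair of conditional laws of $U$ and $U'$ given $X_{\le j}=x_{\le j}$, each taken in regime $S$ of its own SCM. In particular, $m_0=(\mathrm{Law}(U),\mathrm{Law}(U'))$.

By (A1), the conditional law or mean of $Y$ given $X=x$ is obtained by applying $\kappa_x$ to the conditional law of $U$. Since the data agree,

$$
m_K(x)\in R_x\quad\text{for almost every }x. \tag{2}
$$

The conditional law $\pi_j(\cdot\mid x_{\le j})$ of $X_{>j}$ is part of the data, so it is the same in both SCMs. Hence, almost everywhere,

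$$
m_j(x_{\le j})=\int m_K(x_{\le j},z)\,\pi_j(dz\mid x_{\le j}). \tag{3}
$$

If $k\in S$, then $X_k$ is independent of $(X_{<k},U)$ in the first SCM, and likewise in the second. So, almost everywhere,

$$
m_k(x_{\le k})=m_{k-1}(x_{<k}). \tag{4}
$$

By (A3), "almost everywhere" has the same meaning under $\lambda$ and in every regime of the design.

**Type I.** By (2), almost every $R_x$ is nonempty, so almost all of them equal a single set $R$. Equation (3) with $j=0$, together with (A2) and closure under mixing, gives $m_0\in R$.

**Type II.** Assume that the design covers $[K]$. For $k=K,K-1,\dots,0$, we construct a Borel set $G_k$ of full measure such that

$$
x,\tilde x\in G_k\ \text{ and }\ x_{\le k}=\tilde x_{\le k}\quad\Longrightarrow\quad R_x=R_{\tilde x}. \tag{5}
$$

For $k=K$, take the whole space.

Given $G_k$ with $k\ge1$, choose a regime $S\in\mathcal S$ containing $k$. There is a Borel set $N$ of prefixes $x_{\le k}$, of full measure, on which all of the following hold:

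- equation (3) with $j=k$, and equation (4);
- $m_{k-1}(x_{<k})\in\mathcal P^2$;
- for $\pi_k(\cdot\mid x_{\le k})$-almost every $z$, the point $(x_{\le k},z)$ lies in $G_k$ and satisfies the inclusion in (2).

The last item follows by disintegrating a set of full measure. Put $G_{k-1}=\{x\in G_k:x_{\le k}\in N\}$.

Fix $x\in G_{k-1}$. By (5), for $\pi_k(\cdot\mid x_{\le k})$-almost every $z$,

$$
m_K(x_{\le k},z)\in R_{(x_{\le k},z)}=R_x .
$$

Mixing over $z$ and using (3) and (4) gives

$$
m_{k-1}(x_{<k})\in R_x\qquad\text{for every }x\in G_{k-1}. \tag{6}
$$

If $x,\tilde x\in G_{k-1}$ share their first $k-1$ coordinates, then (6) exhibits a common element of $R_x$ and $R_{\tilde x}$. Since the class is of type II, these sets are equal. This is (5) for $k-1$, and the induction is complete.

At $k=1$, equation (6) says that $m_0\in R_x$ for every $x\in G_0$, as required. $\blacksquare$

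### 5.3 MODEL ESTIMATION

For additive and multiplicative means, the induction becomes a sequence of $K$ regressions in the manner of Robins (1994). Suppose that the design covers $[K]$. For each $k$, let $\mathbb E_k$ denote expectation in some regime of the design containing $k$.

**Proposition 2.** *Consider an admissible SCM for a mean class.*

*(a) Suppose that $\kappa_x(u)=f(x)+u$ and that $Y-f(X)$ is integrable in each regime. Put $h_{K+1}=0$ and*

$$
h_k(x)=h_{k+1}(x)+\mathbb E_k[\,Y-h_{k+1}(X)\mid X_{\le k}=x_{\le k}].
$$

*(b) Suppose that $\kappa_x(u)=f(x)u$, with $f>0$, $U>0$ and $Y\ge0$. Put $h_{K+1}=1$ and*

$$
h_k(x)=h_{k+1}(x)\,\mathbb E_k[\,Y/h_{k+1}(X)\mid X_{\le k}=x_{\le k}].
$$

*In both cases, $h_1(x)=\mathbb E[Y\mid do(x)]$ for almost every $x$.*

*Proof.* In (a), suppose that $h_{k+1}(x)=f(x)+r(x_{\le k})$ for some function $r$. This is trivially true for $k=K$. Since $X_k$ is randomized, the regression term equals $\mathbb E_k[U\mid X_{<k}=x_{<k}]-r(x_{\le k})$. Thus

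$$
h_k(x)=f(x)+\mathbb E_k[U\mid X_{<k}=x_{<k}],
$$

which has the form needed for the next step. At the end, $h_1=f+\mathbb EU$. In (b), the same induction with $h_{k+1}(x)=f(x)r(x_{\le k})$ gives $h_k(x)=f(x)\,\mathbb E_k[U\mid X_{<k}=x_{<k}]$. $\blacksquare$

Neither recursion requires a model for the treatments or for the noise law.

## 6 APPLICATIONS

### 6.1 CLASSES FOR WHICH SINGLE-VARIABLE INTERVENTIONS SUFFICE

**Proposition 3.** *The following distribution classes are of type II.*

*(a) Additive noise: $Y=\theta+U$ with $\theta\in\mathbb R^d$, where $\mathcal P$ contains all laws on $\mathbb R^d$.*

*(b) Monotone noise: $Y=g(U)$ with $g$ any increasing homeomorphism of $\mathbb R$, where $\mathcal P$ consists of the laws with full support.*

*(c) Counts: $Y\sim\mathrm{Poisson}(g(\theta+U))$ with $\theta\in\mathbb R$, for a fixed continuous strictly increasing $g:\mathbb R\to(0,\infty)$, where $\mathcal P$ contains all laws on $\mathbb R$.*

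*Proof.* (a) We have $(\nu,\nu')\in R(\theta,\theta')$ exactly when $\nu'$ is the translate of $\nu$ by $\theta-\theta'$. No probability law is invariant under a nonzero translation. So the matching sets are nonempty, equal when the differences $\theta-\theta'$ agree, and disjoint otherwise.

(b) This is the argument of Athey and Imbens (2006). The set $R(g,g')$ is the graph of the push-forward by $h=g'^{-1}\circ g$. Suppose that the graphs for $h$ and $\tilde h$ meet above $\mu$. Then $a=\tilde h^{-1}\circ h$ preserves $\mu$, so the distribution function $F$ of $\mu$ satisfies $F\circ a=F$. As $F$ is strictly increasing, $h=\tilde h$. Distinct maps $h$ therefore give disjoint nonempty sets.

(c) For $0<z<1$, we have $\mathbb Ez^Y=\mathbb E\exp\{-(1-z)g(\theta+U)\}$. By uniqueness of Laplace transforms, the law of $Y$ determines that of $\theta+U$. The matching sets are those of (a). $\blacksquare$

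**Corollary 1.** *Let $Y=f(X)+U$, with arbitrary treatment equations and an arbitrary joint law of $(U,V)$. Under overlap, the regimes $\{1\},\dots,\{K\}$ identify the law of $Y$ under $do(x)$ for almost every $x$.*

This follows from Theorem 1 and Proposition 3(a). To recover the theorem of Saengkyongam and Silva, take $V=(U_1,\dots,U_K)$, $U=U_Y$ and $\lambda_k=\mathcal N(0,1)$. When the covariance of $V$ is nonsingular, $X$ has a positive density in every regime, so overlap holds. If $f$ is required to be continuous, identification extends to every $x$. Without such regularity, changing $f$ at a single point changes none of the data.

### 6.2 WHY ADDITIVE MODELS ARE SPECIAL

In two natural families, we can list all classes for which single-variable interventions suffice.

**Theorem 2.**

*(a) Consider the distribution class $Y=g(U)$, $g\in\mathcal K$, where $\mathcal K$ is a set of homeomorphisms of $\mathbb R$ with $\{g(0):g\in\mathcal K\}=\mathbb R$, and $\mathcal P$ contains all laws. It is of type II if*

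$$
\mathcal K=\{u\mapsto\psi(\theta+\chi(u)):\theta\in\mathbb R\}
$$

*for some homeomorphisms $\psi,\chi$ of $\mathbb R$. Otherwise it is of type III.*

*(b) Let $\Theta,J$ be nonempty open intervals, and let $g\in C^2(\Theta+J)$ have a nowhere vanishing derivative. Consider the mean class $\kappa_\theta(u)=g(\theta+u)$, $\theta\in\Theta$, where $\mathcal P$ consists of all laws on $J$ under which these functions are integrable. It is of type II if $g(t)=a+bt$ or $g(t)=a+be^{ct}$. Otherwise it is of type III.*

*Proof.* (a) A class of the displayed form is a relabelling of the class in Proposition 3(a).

Conversely, suppose that the class is not of type III, and put $H=\{g'^{-1}\circ g:g,g'\in\mathcal K\}$. If two elements of $H$ agree at a point, their matching sets share a pair of point masses. The sets are then equal, so the two elements agree everywhere.

Fix $g_0\in\mathcal K$. Every element of $H$ agrees at $0$ with an element of $g_0^{-1}\mathcal K\subseteq H$. Hence $H=g_0^{-1}\mathcal K$ and $H^{-1}H=\mathcal K^{-1}\mathcal K=H$. So $H$ is a group, and $h\mapsto h(0)$ is a bijection from $H$ to $\mathbb R$.

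Elements other than the identity have no fixed point, so they are increasing. The graphs of distinct elements do not meet, so pointwise comparison is a total order on $H$, invariant under composition on either side. The order is Archimedean, since $h>\mathrm{id}$ implies $h^n(0)\to\infty$.

Hölder's theorem (1901) states that every Archimedean totally ordered group has an injective order-preserving homomorphism $\tau$ into $(\mathbb R,+)$. Define $\chi(h(0))=\tau(h)$. Then $\chi$ is strictly increasing, and its image is an uncountable subgroup of $\mathbb R$, hence dense. It follows that $\chi$ is continuous and onto. Finally, $\chi(h(u))=\tau(h)+\chi(u)$, which gives the claim with $\psi=g_0\circ\chi^{-1}$.

(b) For the two stated forms of $g$, the set $R(\kappa_\theta,\kappa_{\theta'})$ is defined, respectively, by

$$
\int u\,d\nu'-\int u\,d\nu=\theta-\theta',\qquad\qquad
\frac{\int e^{cu}d\nu'}{\int e^{cu}d\nu}=e^{c(\theta-\theta')} .
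$$

These sets are equal or disjoint. Point masses show that they are nonempty whenever $|\theta-\theta'|$ is small, so the class is of type II.

Conversely, suppose that the class is not of type III, and fix $\theta_0,\theta_1\in\Theta$. The sets $R(\kappa_{\theta_0},\kappa_{\theta_0})$ and $R(\kappa_{\theta_1},\kappa_{\theta_1})$ both contain the diagonal of $\mathcal P^2$, so they are equal. Apply this to any two-point law and the point mass that gives $\kappa_{\theta_0}$ the same mean. It shows that $\kappa_{\theta_1}\circ\kappa_{\theta_0}^{-1}$ preserves convex combinations. Thus

$$
g(\theta_1+u)=\alpha+\beta\,g(\theta_0+u)\qquad(u\in J)
$$

for some $\alpha$ and $\beta\ne0$. Differentiating twice shows that $g''/g'$ is constant on each interval $\Theta+u$. These open intervals cover the connected set $\Theta+J$, so $g''/g'$ is constant. This gives the two forms. $\blacksquare$

When $g$ takes values in $[0,1]$, the Bernoulli distribution class has the same matching sets as the mean class. Part (b) therefore also classifies links for binary outcomes. Risk-difference and risk-ratio models are of type II, while logistic and probit models are of type III.

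### 6.3 DISCRETE VARIABLES WITH JOINTLY GAUSSIAN NOISE

The negative result for probit outcomes allows arbitrary dependence between $U$ and $V$. We now show that joint Gaussianity restores identification at almost every parameter.

Write $X_{K+1}=Y$, and let $X_k\in\{0,\dots,L_k\}$ with $L_k\ge1$. In the *Gaussian threshold model*, $X_k$ is the number of thresholds

$$
t_{k,1}(X_{<k})<\dots<t_{k,L_k}(X_{<k})
$$

that lie below $U_k$. Here $(U_1,\dots,U_{K+1})\sim\mathcal N(0,\Sigma)$, and $\Sigma$ is a positive definite correlation matrix. The thresholds and correlations range over an open convex subset of a Euclidean space. We take each $\lambda_k$ to be uniform.

**Theorem 3.** *For Lebesgue-almost every parameter, no other parameter gives the same data in the regimes $\emptyset,\{1\},\dots,\{K\}$. For $K=2$, this holds at every parameter.*

We use three standard facts. Box probabilities of a nondegenerate Gaussian are real analytic in the correlations and finite endpoints. A nonzero real analytic function on a connected open set vanishes only on a null set. Finally, the derivative of $P(U_i\le c_i\text{ for all }i)$ in the correlation $\Sigma_{ij}$ equals its mixed derivative in $c_i$ and $c_j$, and is therefore positive (Plackett, 1954).

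*Proof.* The law of $X_1$ determines its thresholds. We add one variable at a time. Suppose that the parameters $\eta$ of the first $m\ge1$ variables have been determined. Let $\rho$ be the vector of correlations of $U_{m+1}$ with $U_{\le m}$, which ranges over an open ellipsoid. Put $t(x)=t_{m+1,1}(x)$ and $\theta=(\rho,t)$.

For each value $x$ of $X_{\le m}$, let $B_0(x)\subset\mathbb R^m$ be the box of noise values that produces $x$ without intervention. For $k\in[m]$, let $B_k(x)$ be this box with its $k$th side replaced by $\mathbb R$. Define $F_x=(F_{x,0},\dots,F_{x,m})$ by

$$
F_{x,k}(\rho,s)=P_\rho\big(U_{\le m}\in B_k(x),\ U_{m+1}\le s\big).
$$

The data determine $F(\theta)=(F_x(\rho,t(x)))_x$. Call $\theta'\ne\theta$ a *twin* of $\theta$ if $F(\theta')=F(\theta)$.

Once $\rho$ is known, the observational law determines every threshold of $X_{m+1}$, because $F_{x,0}$ is strictly increasing in $s$. The set of $(\eta,\theta)$ having a twin is the projection of a $\sigma$-compact set, and is thus measurable. By Fubini's theorem, it suffices to show that for almost every $\eta$, almost no $\theta$ has a twin.

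**Regular points.** Suppose that $U_1,\dots,U_m$ are independent and their thresholds are all positive. Let $a_j\ne0$ be the mean of a standard normal conditioned on the $j$th side of $B_0(x)$. At $(\rho,s)=(0,0)$, row $0$ of the Jacobian $DF_x$ is a positive multiple of $(-a_1,\dots,-a_m,1)$. Row $k$ is a positive multiple of the same vector with its $k$th entry set to zero. The determinant is a nonzero multiple of $\prod_ja_j$.

By analyticity, for almost every $\eta$ we have $\det DF_x(0,0)\ne0$ for all $x$. Fix such an $\eta$. Call $\theta$ *regular* if $\det DF_x(\rho,t(x))\ne0$ for all $x$. The set $Z$ of nonregular points is null.

Each regular point has arbitrarily small open box neighbourhoods $D$ such that every $F_x$ is an analytic diffeomorphism on $D_x$, the projection of $D$ onto the coordinates $(\rho,t(x))$. On the open set $O_D=\prod_xF_x(D_x)$, define an analytic map $\Lambda_D:O_D\to D$. It reads each $t(x)$ from $F_x^{-1}$, and reads $\rho$ from one fixed $x$. Then $\Lambda_D\circ F$ is the identity on $D$.

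**Nonregular twins.** The points of $D$ with a twin in $Z$ lie in the image of $Z\cap F^{-1}(O_D)$ under $\Lambda_D\circ F$. This is a smooth map between spaces of equal dimension, so the image is null. Countably many boxes $D$ cover the regular points.

**Regular twins.** Any pair of regular twins lies in a product $D\times D'$ of disjoint boxes as above, with $F(D)\subset O_{D'}$. Countably many such products cover all these pairs. A twin in $D'$ of $\theta\in D$ must equal $\sigma(\theta)$, where $\sigma=\Lambda_{D'}\circ F$. It therefore suffices to show that the analytic map $F\circ\sigma-F$ is not identically zero on $D$.

Suppose that it is, and write $\sigma(\theta)=(\rho',t')$. For every $x$, the point $(\rho',t'(x))$ is the unique solution in $D'_x$ of

$$
F_x(\rho',t'(x))=F_x(\rho,t(x)).
$$

So $\rho'$ is a function of $(\rho,t(x))$ for each single $x$. There are at least two values of $x$, and $D$ is a box, so $\rho'$ depends on $\rho$ alone.

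Fix $\rho$, and define $\psi_x$ by $F_{x,0}(\rho,s)=F_{x,0}(\rho',\psi_x(s))$. Both $F_{x,0}(\rho,\cdot)$ and $F_{x,0}(\rho',\cdot)$ are analytic, have positive derivative, and have the same range. Hence $\psi_x$ is analytic on $\mathbb R$. The identity

$$
F_x(\rho,s)=F_x(\rho',\psi_x(s)) \tag{7}
$$

holds for $s$ in an interval, and therefore for all $s$.

We now repeat the backward induction of Theorem 1. Suppose that $\psi_x$ depends only on $x_{\le k}$, which is trivial for $k=m$. Sum component $k$ of (7) over $x_{>k}$. The sides with indices above $k$ form boxes that partition $\mathbb R^{m-k}$, so

$$
P_\rho(X_{<k}=x_{<k},\ U_{m+1}\le s)=P_{\rho'}(X_{<k}=x_{<k},\ U_{m+1}\le\psi_x(s)).
$$

The right side is strictly increasing in $\psi_x(s)$, so $\psi_x$ depends only on $x_{<k}$. At $k=1$, both sides are standard normal distribution functions, and $\psi_x(s)=s$.

Component $0$ of (7) now says that $(X_{\le m},U_{m+1})$ has the same observational law under $\rho$ and $\rho'$. If $j$ were the first index with $\rho_j\ne\rho_j'$, Plackett's identity would give different values to the orthant probability

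$$
P(X_1=\dots=X_j=0,\ U_{m+1}\le0).
$$

Thus $\rho'=\rho$ and $\sigma(\theta)=\theta$, which contradicts $D\cap D'=\emptyset$. This proves the first claim.

**Two treatments.** For $m=1$, the component $F_{x,1}$ determines $t(x)$, and then $F_{0,0}$ determines $\rho$ by Plackett's identity.

For $m=2$, take $x\in\{0,L_1\}\times\{0,L_2\}$. Put $e_j=1$ if $x_j=0$ and $e_j=-1$ otherwise. The box $B_{3-j}(x)$ restricts only $U_j$, to a half-line. So $F_{x,3-j}$ depends only on $(\rho_j,s)$, and it is strictly increasing in $e_j\rho_j$ and in $s$. If $F(\theta)=F(\theta')$, then

$$
e_1\operatorname{sign}(\rho_1-\rho_1')=\operatorname{sign}(t'(x)-t(x))=e_2\operatorname{sign}(\rho_2-\rho_2')
$$

for all four choices of $(e_1,e_2)$. This forces $\rho=\rho'$, and hence $\theta=\theta'$. $\blacksquare$

## 7 DISCUSSION

Given overlap and a causal order, whether single-variable interventions identify joint effects is decided by the outcome class alone. They do so exactly when the class has the difference-in-differences property. When it does not, no design short of the joint intervention works for the whole class.

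Two questions remain open. First, Theorem 1 lets the mechanism vary freely with $x$. It does not classify restrictions that tie different treatment levels together, such as the additivity across treatments used by Kekić et al. (2025). Second, for $K\ge3$ we do not know whether the exceptional null set in Theorem 3 is empty.
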